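\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\let\pa=\partial
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of collision for a ball falling\\ in a 3D Navier-Stokes flow with slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'erard-Varet, Hillairet and Wang proved that a heavy ball falling in a viscous incompressible fluid reaches a wall in finite time if the fluid slips on both. We give a short, self-contained proof. It uses a single test function, independent of the slip lengths, whose vorticity stays bounded in $L^2$ up to contact. The drag is then read off from conservation of mass in the gap, and no pressure has to be constructed. The same tools show that there is no collision when a slip length vanishes.
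\end{abstract}

\section{Introduction}

A ball that approaches a wall must expel the fluid lying under it. If the fluid adheres to the solid surfaces, the resulting drag is inversely proportional to the distance, and contact never happens. This paradox persists for the full Navier-Stokes equations \cite{H07,HT09}. If the fluid slips, the Stokes drag is only logarithmic in the distance \cite{Hocking,GH12}. G\'erard-Varet, Hillairet and Wang \cite{GHW} showed that slip does restore collision in the nonlinear problem. Our purpose is to simplify the proof of their theorem.

\medskip
A homogeneous solid $S(t)$ of density $\rho_S$ moves in a bounded container $\Omega\subset\mathbb R^3$. The region $F(t)=\Omega\setminus\overline{S(t)}$ is filled by a fluid of density $\rho_F$ and viscosity $\mu$, which obeys
\begin{equation}\label{NS}
\rho_F(\pa_tu_F+u_F\cdot\na u_F)-\mu\Delta u_F+\na p=-\rho_Fge_3,\qquad \dv u_F=0 .
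\end{equation}
The rigid velocity $u_S$ of the solid follows Newton's laws, under gravity and the fluid stress $2\mu D(u_F)-p\,\mathrm{Id}$, where $D$ is the symmetric gradient. Let $n$ be the unit normal pointing out of the fluid, and set
\[
[u]=u_F\ \text{ on }\pa\Omega,\qquad [u]=u_F-u_S\ \text{ on }\pa S(t).
\]
The Navier conditions are
\begin{equation}\label{Navier}
[u]\cdot n=0,\qquad [u]\times n=-2\beta\,(D(u_F)n)\times n\qquad\text{on }\pa F(t),
\end{equation}
with slip length $\beta=\beta_\Omega\ge0$ on $\pa\Omega$ and $\beta=\beta_S\ge0$ on $\pa S(t)$. The assumptions are those of \cite{GHW}.
\begin{enumerate}
\item[A1.] The solid is a unit ball.
\item[A2.] $\Omega\subset\{x_3>0\}$ is smooth and convex, and $\pa\Omega$ contains the disc $\{x_3=0,\ |x|<2\delta\}$ for some $\delta\in(0,\frac14)$.
\item[A3.] The center of the ball stays on the axis $\{x_1=x_2=0\}$.
\item[A4.] The ball stays at distance at least $d_\delta>0$ from $\pa\Omega\setminus\{x_3=0,\ |x|<\delta\}$.
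\end{enumerate}
Thus $S(t)=S_{h(t)}$, where $S_h$ is the unit ball centered at $(1+h)e_3$, and contact means $h=0$. No symmetry is required of the container or the flow, and the ball may rotate. We prove the two main results of \cite{GHW}, for weak solutions in the sense of Section~\ref{sec:weak}.

\begin{theorem}[Slip case]\label{thm:slip}
Let $\beta_S,\beta_\Omega>0$ and $\rho_S>\rho_F$. Every weak solution on $[0,T)$ that satisfies A1--A4 has $T\le T_*$, where $T_*<\infty$ depends only on the data. Hence, for a solution continued up to collision, the ball touches $\pa\Omega$ in finite time.
\end{theorem}

\begin{theorem}[Mixed case]\label{thm:mixed}
Let $\beta_S=0$ or $\beta_\Omega=0$. Every weak solution that satisfies A1--A4 has $h(t)\ge e^{-C(1+t)}$, where $C$ depends only on the data. Hence the ball never touches $\pa\Omega$, and a solution continued up to collision is global.
\end{theorem}

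Let us describe the proof of Theorem~\ref{thm:slip}. We keep the outer scheme of \cite{GHW}, which goes back to \cite{H07,HT09}. One tests the momentum equation against a field $\varphi_h$ equal to $e_3$ in the ball, and shows that the viscous term is a time derivative up to a small error. In \cite{GHW}, $\varphi_h$ is an approximate Stokes flow. It has a cubic profile whose coefficients depend on the position and are tuned to \eqref{Navier}, and it comes with an approximate pressure. Controlling the error takes third derivatives of the stream function, vertical primitives to make up for the lack of a uniform Korn inequality, and a lower bound on the drag from \cite{GH12}. The later treatment of Tresca conditions in the plane \cite{HT21} also uses a tuned profile and a pressure. The recent contact result \cite{TW} concerns a different problem, an elastic channel under a pressure drop. See \cite{O} for a survey.

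We do not try to solve the Stokes system, or to satisfy the tangential condition in \eqref{Navier}. Up to a fixed cut-off, we take
\[
\varphi_h=\curl\Big(\frac{x_3}{2h+|x-he_3|^2}\;e_3\times x\Big).
\]
The gradient of this field is unbounded in $L^2$ as $h\to0$, but its \emph{vorticity} is bounded. An integration by parts therefore reduces the viscous term to two boundary integrals. To leading order, both measure the radial flux of $u_F$ in the gap, which incompressibility gives exactly in terms of $h'$. The same integration by parts gives a Korn inequality uniform in $h$, after which the inertial terms follow from the Cauchy-Schwarz inequality.

Several ingredients are known. The integration by parts is classical \cite[Section~3.1.1]{Gr}. Hillairet and Takahashi \cite{HT21} used it to obtain a uniform Korn inequality for a disk in a rectangle. Bounding $h'$ through the flux in the gap is an idea of Starovoitov \cite{S}. In the gap, $\varphi_h$ is close to the plug flow, which is the limit of the profiles of \cite{GH12,GHW} for thin gaps. The spheres on which $x_3/(2h+|x-he_3|^2)$ is constant are those of the usual bispherical coordinates. All the estimates we need are proved below.

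\medskip
Section~\ref{sec:weak} recalls the notion of weak solution. Section~\ref{sec:slip} proves Theorem~\ref{thm:slip}, and Section~\ref{sec:mixed} proves Theorem~\ref{thm:mixed}.

\section{On weak solutions}\label{sec:weak}

Write $F_h=\Omega\setminus\overline{S_h}$. We call a pair $v=(v_F,v_S)$ \emph{admissible} at height $h$ if $v_F\in H^1(\Omega)$ is divergence-free, $v_S$ is a rigid field, and $[v]\cdot n=0$ on $\pa F_h$. On a boundary with zero slip length we also require $[v]=0$. We identify $v$ with the field equal to $v_F$ in $F_h$ and to $v_S$ in $S_h$, and we define the density $\rho$ likewise. Set
\[
a(v,w)=2\mu\int_{F_h}D(v):D(w)+\frac{\mu}{\beta_\Omega}\int_{\pa\Omega}[v]\cdot[w]+\frac{\mu}{\beta_S}\int_{\pa S_h}[v]\cdot[w],
\]
where a term is omitted if its slip length is zero. In our geometry, the definition of \cite{GH14,GHW} reads as follows.

\begin{definition}
A weak solution on $[0,T)$ consists of balls $S(t)\Subset\Omega$ transported by $u_S$, and of a velocity $u\in L^\infty(0,T;L^2(\Omega))$, admissible for a.e.\ $t$, with $u_F\in L^2_{loc}([0,T);H^1(\Omega))$. It satisfies
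\begin{multline}\label{weak}
-\int_0^T\!\!\int_\Omega\rho\,u\cdot\pa_t\varphi-\int_0^T\!\!\int_{F(t)}\rho_F\,u\otimes u:\na\varphi+\int_0^Ta(u,\varphi)\\
=-\int_0^T\!\!\int_\Omega\rho g\,\varphi_3+\int_\Omega\rho_0u_0\cdot\varphi(0)
\end{multline}
for admissible test functions $\varphi$ that vanish near $t=T$, where $\pa_t\varphi$ is computed in each phase. It also satisfies, for a.e.\ $t$,
\begin{equation}\label{energy}
\frac12\int_\Omega\rho|u(t)|^2+\int_0^ta(u,u)\le\frac12\int_\Omega\rho_0|u_0|^2-\int_0^t\!\!\int_\Omega\rho g\,u_3 .
\end{equation}
The solution is \emph{continued up to collision} if $T=\infty$, or if $\operatorname{dist}(S(t),\pa\Omega)\to0$ as $t\to T$.
\end{definition}

For the existence of such solutions, see \cite{GH14} and \cite[Section~2]{GHW}. By A3, $h$ is Lipschitz and $u_S=h'e_3+\omega\times(x-(1+h)e_3)$ for some $\omega(t)$. A test function that follows the ball is therefore only Lipschitz in time. Exactly as in \cite[Sections~3 and~4]{GHW}, we understand \eqref{weak} to apply to the fields
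\[
\varphi=\zeta(t)\varphi_{h(t)}(x),\qquad \zeta\in C_c^\infty(0,T),
\]
where $\varphi_h$ is admissible, equals $e_3$ in $S_h$, and has a fluid part that is smooth in $(h,x)$. We use no other test functions.

From now on, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$. The constant depends only on the data, that is, on $\Omega$, $\delta$, $d_\delta$, the physical constants, $h(0)$ and the initial energy. It does not depend on $t$ or $T$.

An admissible field satisfies $\int_\Omega v_3=\int_\Omega v\cdot\na x_3=0$. Hence
\[
\int_\Omega\rho g\,u_3=Wh',\qquad \int_\Omega\rho g\,\varphi_h\cdot e_3=W,\qquad\text{where } W=\tfrac{4\pi}3(\rho_S-\rho_F)g .
\]
Since $h$ is bounded, \eqref{energy} gives
\begin{equation}\label{E}
\|u\|_{L^\infty(0,T;L^2(\Omega))}^2+\int_0^T\cD^2\,dt\lesssim1,\qquad\text{where } \cD^2=\int_{F_h}|D(u)|^2+\int_{\pa F_h}|[u]|^2 .
\end{equation}
With $M(t)=\int_\Omega\rho\,u\cdot\varphi_{h(t)}$, identity \eqref{weak} becomes, in the sense of distributions on $(0,T)$,
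\begin{equation}\label{M}
M'+a(u,\varphi_h)+W=J,\qquad\text{where } J=\rho_F\int_{F_h}u\cdot\big(h'\,\pa_h\varphi_h+(u\cdot\na)\varphi_h\big).
\end{equation}

\section{Proof of collision when both boundaries slip}\label{sec:slip}

\subsection{Some estimates uniform in the distance}\label{sec:unif}

This subsection holds for all $\beta_S,\beta_\Omega\ge0$. Write $y=(x_1,x_2,0)$, $r=|y|$ and $z=x_3$, and introduce the weight
\[
K=h+\tfrac12|x-he_3|^2,\qquad\text{so that}\quad K-z=\tfrac12\big(|x-(1+h)e_3|^2-1\big).
\]
Thus $K=z$ on $\pa S_h$. On $\overline{F_h}$ we have $0\le z,h\le K\lesssim1$, and so
\begin{equation}\label{K}
r\le|\na K|\le\sqrt{2K},\qquad |\pa_zK|=|z-h|\le K .
\end{equation}
Moreover $\int_{F_h}K^{-1}\le2\int_\Omega|x-he_3|^{-2}\lesssim1$.

The \emph{gap} is the set
\[
G=\{r<\delta,\ 0<z<H\}\subset F_h,\qquad H=h+1-\sqrt{1-r^2}\in[h+\tfrac12r^2,\ h+r^2].
\]
We call $\{z=0\}$ its floor and $\{z=H\}$ its roof. In $\overline G$ we have $H\le2K$ and $|\pa_zK|\le H$, while $K=H$ on the roof. Hence $|K-H|\le H^2$ there. Outside $\overline G$, either $r\ge\delta$ or $z-h\ge1$. Therefore
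\begin{equation}\label{KH}
\Big|\frac1K-\frac1H\Big|\le2\ \text{ in }\overline G,\qquad K\ge\frac{\delta^2}2\ \text{ in }\overline{F_h}\setminus\overline G .
\end{equation}
In particular, $K$ and $H$ are comparable in $\overline G$. The drag will be a multiple of
\[
I(h)=\int_0^\delta\frac{r^3}{H^2}\,dr .
\]
This function is decreasing, so $I(h(t))\gtrsim1$. It is also integrable:
\begin{equation}\label{N}
N(h):=\int_0^hI(s)\,ds\le\int_0^\delta\!\!\int_0^\infty\frac{r^3}{(s+r^2/2)^2}\,ds\,dr=\delta^2 .
\end{equation}

The next identity will be used twice, with the two sides of the pointwise formula
\begin{equation}\label{alg}
\na v:\na w+\na v:\na w^\top=2D(v):D(w)=\curl v\cdot\curl w+2\,\na v:\na w^\top .
\end{equation}

\begin{lemma}\label{lem:ipp}
Let $v,w$ be admissible, and let $\omega_v,\omega_w$ be the angular velocities of $v_S,w_S$. Then
\[
\int_{F_h}\na v:\na w^\top=-\int_{\pa\Omega}\big((v\cdot\na)n\big)\cdot w+\int_{\pa S_h}[v]\cdot[w]+\frac{8\pi}3\,\omega_v\cdot\omega_w+R,
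\]
with $|R|\lesssim|\omega_v|\,\|[w]\|_{L^1(\pa S_h)}+|\omega_w|\,\|[v]\|_{L^1(\pa S_h)}$.
\end{lemma}

\begin{proof}
Let $U$ be a smooth bounded domain with outer normal $\nu$. Let $\xi,\eta\in H^1(U)$ be tangent to $\pa U$, with $\dv\xi=0$. If $\eta$ is smooth, then $\na\xi:\na\eta^\top=\dv\big((\xi\cdot\na)\eta-\xi\dv\eta\big)$. We integrate, and differentiate $\eta\cdot\nu=0$ along $\xi$, to get
\begin{equation}\label{curv}
\int_U\na\xi:\na\eta^\top=\int_{\pa U}\big((\xi\cdot\na)\eta\big)\cdot\nu=-\int_{\pa U}\big((\xi\cdot\na)\nu\big)\cdot\eta .
\end{equation}
By density of smooth tangent fields, the first and last members agree for all $\eta$.

Now write $\int_{F_h}=\int_\Omega-\int_{S_h}$ for the integrand $\na v_F:\na w_F^\top$. In $\Omega$, \eqref{curv} gives the first term. In $S_h$, write $v_F=\xi+v_S$ and $w_F=\eta+w_S$, and expand. The product of $\na\xi$ and $\na\eta^\top$ gives the second term by \eqref{curv}, since $(\xi\cdot\na)\nu=\xi$ on a unit sphere. The third term comes from $\na v_S:\na w_S^\top=-2\omega_v\cdot\omega_w$. The cross terms make up $R$: the matrices $\na v_S,\na w_S$ are constant, and $\int_{S_h}\na\xi=\int_{\pa S_h}[v]\otimes\nu$, and likewise for $\eta$.
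\end{proof}

\begin{lemma}\label{lem:u}
For a.e.\ $t$ and every bounded function $b=b(r)$,
\begin{equation}\label{flux}
\int_Gb(r)\,u\cdot y\,dx=-\pi h'\int_0^\delta b(r)\,r^3\,dr .
\end{equation}
Moreover,
\begin{equation}\label{u}
\|\na u\|_{L^2(F_h)}+|\omega|+\big\|u/\sqrt K\big\|_{L^2(F_h)}+|h'|\sqrt{I(h)}\lesssim\cD .
\end{equation}
\end{lemma}

\begin{proof}
Consider the part of $G$ inside a vertical cylinder of radius $r$. The outgoing flux of $u$ is $0$ through its floor. It is $\pi r^2h'$ through its roof, where $u\cdot n=h'e_3\cdot n$. So the flux through its side is $-\pi r^2h'$. Multiplying by $rb(r)$ and integrating in $r$ gives \eqref{flux}.

Lemma~\ref{lem:ipp} with $v=w=u$ and the first equality in \eqref{alg} give
\[
\|\na u\|^2_{L^2(F_h)}+\tfrac{8\pi}3|\omega|^2\lesssim\cD^2+|\omega|\,\cD .
\]
This bounds the first two terms of \eqref{u}.

A vertical line meets $F_h$ in at most two segments. Each such segment $\ell$ has an endpoint $x_\ell$ on $\pa\Omega$. By \eqref{KH}, its length satisfies $|\ell|\lesssim K$ at every point of $\ell$. Hence
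\[
\int_\ell\frac{|u|^2}K\,dz\lesssim\sup_\ell|u|^2\lesssim|u(x_\ell)|^2+\int_\ell|\pa_zu|^2\,dz .
\]
Integration in $y$ bounds the third term.

Finally, \eqref{flux} with $b=H^{-2}$ gives
\[
\pi|h'|\,I(h)\le\Big(\int_G\frac{|u|^2}H\Big)^{1/2}\Big(\int_G\frac{r^2}{H^3}\Big)^{1/2}\lesssim\cD\sqrt{I(h)} .\qedhere
\]
\end{proof}

\subsection{The test function and its drag}

By A2 and A4, the origin and the balls $S(t)$ lie at a fixed positive distance from $\pa\Omega\cap\{z>0\}$. Fix $\chi\in C_c^\infty(\mathbb R^3)$, independent of time, equal to $0$ near the closure of that set and to $1$ near the origin and near all the $\overline{S(t)}$. Define $\varphi_h=e_3$ in $S_h$, with fluid part
\begin{equation}\label{phi}
\varphi_h=\curl(\chi zA),\qquad A=\frac{e_3\times y}{2K}.
\end{equation}
For $h>0$, this fluid part is smooth in $(h,x)$ and divergence-free on $\mathbb R^3$. The potential $\chi zA$ vanishes on $\pa\Omega$. On $\pa S_h$ it equals $\frac12e_3\times y$, whose curl is $e_3$. The normal component of a curl on a surface depends only on the trace of the potential, so $\varphi_h$ is admissible.

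\begin{lemma}\label{lem:phi}
On $\overline{F_h}$,
\[
\varphi_h=-\frac y{2K}+O(1),\qquad|\na\varphi_h|\lesssim\frac1K,\qquad|\pa_h\varphi_h|\lesssim\frac r{K^2}+\frac1K,\qquad|\curl\varphi_h|\lesssim\frac1{\sqrt K}.
\]
In particular $|\varphi_h|\lesssim K^{-1/2}$, and $\varphi_h$ is bounded outside the gap.
\end{lemma}

\begin{proof}
The weight $K$ vanishes only at $(h,x)=(0,0)$, so $(1-\chi)zA$ has bounded derivatives of each order in $(h,x)$. We may therefore compute with $\chi=1$. Since $\dv(zA)=0$,
\[
\varphi_h=e_3\times A+z\curl A,\qquad\curl\varphi_h=-\Delta(zA)=-2\pa_zA-z\Delta A,
\]
and $e_3\times A=-y/(2K)$. From \eqref{K}, $\na^2K=\mathrm{Id}$ and $\pa_hA=-(1+h-z)A/K$, we get
\[
|\na^kA|\lesssim K^{-\frac{k+1}2}\ \ (k\le2),\qquad|\pa_zA|\lesssim K^{-\frac12},\qquad|\pa_hA|\lesssim rK^{-2},\qquad|\na\pa_hA|\lesssim K^{-2}.
\]
It remains to use $0\le z\le K$.
\end{proof}

\begin{lemma}\label{lem:drag}
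With $\kappa=\frac{\pi\mu}2\big(\frac1{\beta_\Omega}+\frac1{\beta_S}+2\big)$, we have $a(u,\varphi_h)=\kappa\,h'I(h)+O(\cD)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
We use the second equality in \eqref{alg}, and Lemma~\ref{lem:ipp} with $v=u$, $w=\varphi_h$ and $\omega_w=0$. Three of the resulting terms are $O(\cD)$:
\begin{itemize}
\item the integral of $\curl u\cdot\curl\varphi_h$, by \eqref{u} and $\int_{F_h}K^{-1}\lesssim1$;
\item the curvature term on $\pa\Omega$, because the floor is flat and $\varphi_h$ is bounded on the rest of $\pa\Omega$;
\item the term $R$, because $|\omega|\lesssim\cD$ and $|[\varphi_h]|\lesssim1/r$, which is integrable on $\pa S_h$.
\end{itemize}
This leaves
\[
a(u,\varphi_h)=\frac\mu{\beta_\Omega}\int_{\pa\Omega}[u]\cdot[\varphi_h]+\mu\Big(\frac1{\beta_S}+2\Big)\int_{\pa S_h}[u]\cdot[\varphi_h]+O(\cD).
\]
We claim that each integral equals $\frac\pi2h'I(h)+O(\cD)$.

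On the floor and on the roof, $[\varphi_h]=-y/(2H)+O(1)$ and $d\sigma=(1+O(r^2))\,dy$. On the rest of $\pa F_h$, $[\varphi_h]=O(1)$. Also $|u_S|\le|h'|+|\omega|\lesssim\cD$ on $\pa S_h$, and $r/H\le2/r$ is integrable in $y$. So each integral equals
\[
-\frac12\int_{r<\delta}u_F(y,z_0)\cdot\frac yH\,dy+O(\cD),\qquad\text{with } z_0=0\ \text{ or }\ z_0=H .
\]
Replace $u_F(y,z_0)$ by its vertical mean $H^{-1}\int_0^Hu_F\,dz$. The error is at most
\[
\int_G\frac rH\,|\pa_zu|\lesssim\|K^{-1/2}\|_{L^2(F_h)}\|\na u\|_{L^2(F_h)}\lesssim\cD .
\]
What remains is $-\frac12\int_GH^{-2}\,u\cdot y$, which is $\frac\pi2h'I(h)$ by \eqref{flux}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:slip}}

Since $|\varphi_h|\lesssim K^{-1/2}$, the field $\varphi_h$ is bounded in $L^2(\Omega)$. By \eqref{E}, $|M|\lesssim1$. Lemma~\ref{lem:phi} and \eqref{KH} also give
\[
\int_{F_h}K|\pa_h\varphi_h|^2\lesssim1+\int_G\frac{r^2}{H^3}\lesssim I(h).
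\]
So, by the Cauchy-Schwarz inequality and \eqref{u},
\begin{equation}\label{J}
|J|\lesssim|h'|\sqrt{I(h)}\,\big\|u/\sqrt K\big\|_{L^2(F_h)}+\big\|u/\sqrt K\big\|^2_{L^2(F_h)}\lesssim\cD^2 .
\end{equation}
With Lemma~\ref{lem:drag}, identity \eqref{M} becomes
\[
\frac d{dt}\big(M+\kappa N(h)\big)=-W+O(\cD+\cD^2).
\]
The function $M+\kappa N(h)$ is bounded, by \eqref{N}. Integrating and using \eqref{E}, we obtain
\[
Wt\lesssim1+\sqrt t\qquad\text{for all }t<T .
\]
Since $W>0$, this bounds $T$ in terms of the data. \qed

\section{Proof of Theorem \ref{thm:mixed}}\label{sec:mixed}

We keep Section~\ref{sec:unif} and change the profile of the test function. We may now allow errors of size $\cD\sqrt{I(h)}$. Since $H'(r)\le2r$ on $(0,\delta)$, an integration by parts gives $\int_0^\delta r\,dr/H\le1+I(h)$. By \eqref{KH},
\begin{equation}\label{log}
\int_{F_h}K^{-2}+\int_{\pa F_h}K^{-1}\lesssim I(h).
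\end{equation}

\paragraph{The test function.}
Let $s=z/K$, which lies in $[0,1]$ on $\overline{F_h}$. We replace \eqref{phi} by $\varphi_h=\curl\big(\frac12\chi P(s)\,e_3\times y\big)$, where
\[
P(s)=\begin{cases}
\frac12(3s-s^3)&\text{if }\beta_S=0<\beta_\Omega,\\[2pt]
\frac12(3s^2-s^3)&\text{if }\beta_\Omega=0<\beta_S,\\[2pt]
3s^2-2s^3&\text{if }\beta_S=\beta_\Omega=0 .
\end{cases}
\]
These are the classical lubrication profiles. We have $P(0)=0$ and $P(1)=1$, and $P'''$ is a negative constant. At the end of $[0,1]$ that corresponds to a no-slip boundary, $P'=0$, so $[\varphi_h]=0$ on that boundary and $\varphi_h$ is admissible. At the end that corresponds to a slip boundary, $P''=0$.

As before, we may estimate with $\chi=1$. Let $\psi=\curl(zA)$ be the field of Lemma~\ref{lem:phi}. For any first derivative $\pa$ in $x$ or $h$,
\[
\varphi_h=P(s)e_3+P'(s)(\psi-se_3),\qquad\pa\varphi_h=P'(s)\,\pa\psi+P''(s)\,\pa s\,(\psi-se_3).
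\]
Here $\psi-se_3=-y/(2K)+O(1)$. By \eqref{K}, $|\na_ys|\lesssim K^{-1/2}$, $\pa_zs=K^{-1}+O(1)$ and $|\pa_hs|\lesssim K^{-1}$. So $|\varphi_h|\lesssim K^{-1/2}$, and $\na_y\varphi_h$ and $\pa_h\varphi_h$ obey the bounds of Lemma~\ref{lem:phi}. The vertical derivative is larger. By \eqref{KH},
\begin{equation}\label{dz}
\pa_z\varphi_h=-\frac{P''(s)}{2K^2}\,y+O(K^{-1})=-\frac{P''(z/H)}{2H^2}\,y\,\mathbf 1_G+O(K^{-1}).
\end{equation}
We still have $|M|\lesssim1$. The only new term in \eqref{J} is bounded by
\[
\int_G\frac{|u|\,|u_3|}{H^{3/2}}\le\big\|u/\sqrt H\big\|_{L^2(G)}\,\|\pa_zu_3\|_{L^2(G)}\lesssim\cD^2,
\]
where we used Poincar\'e's inequality in $z$ and $u_3=0$ on the floor. Thus $|J|\lesssim\cD^2$ again.

\paragraph{The drag.}
By \eqref{log}, the boundary terms of $a(u,\varphi_h)$ are $O(\cD\sqrt{I(h)})$. So are the contributions of all the $O(K^{-1})$ terms in $\na\varphi_h$. By \eqref{dz},
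\begin{equation}\label{amix}
a(u,\varphi_h)=-\frac\mu2\int_G\frac{P''(z/H)}{H^2}\,y\cdot(\pa_zu+\na_yu_3)+O\big(\cD\sqrt{I(h)}\big).
\end{equation}
The term with $\na_yu_3$ is also an error. To see this, let
\[
B=\Big(1-\frac{r^2}{\delta^2}\Big)\big(P'(z/H)-P'(1)\big)\frac yH .
\]
Then $\pa_zB=H^{-2}P''(z/H)\,y+O(H^{-1})$ and $\dv_yB=O(H^{-1})$. The field $B$ vanishes on the roof and on the side of $G$, while $u_3$ vanishes on the floor. Two integrations by parts, justified by density, and \eqref{log} give
\[
\int_G\pa_zB\cdot\na_yu_3=\int_G\pa_zu_3\,\dv_yB=O\big(\cD\sqrt{I(h)}\big).
\]

In the term with $\pa_zu$, we integrate by parts in $z$. There is no boundary contribution. Indeed, $P''=0$ on a slip boundary, and $u=0$ on a no-slip floor. On a no-slip roof, $y\cdot u=y\cdot u_S$ is odd in $y$. Using \eqref{flux} and $I'(h)=-2\int_0^\delta r^3H^{-3}\,dr$, we find
\[
-\frac\mu2\int_G\frac{P''(z/H)}{H^2}\,y\cdot\pa_zu=\frac{\mu P'''}2\int_G\frac{u\cdot y}{H^3}=-\kappa_0\frac d{dt}I(h),\qquad\kappa_0=-\frac{\pi\mu P'''}4>0 .
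\]

\paragraph{End of the proof.}
Identity \eqref{M} now reads
\[
\frac d{dt}\big(\kappa_0I(h)-M\big)=W+O\big(\cD^2+\cD\sqrt{I(h)}\big).
\]
Let $I^*(t)$ be the maximum of $I(h)$ over the time interval $[0,t]$. Integrating and using \eqref{E}, we get $I^*(t)\lesssim1+t+\sqrt{t\,I^*(t)}$, and hence $I^*(t)\lesssim1+t$. On the other hand, $H\le2r^2$ for $r\ge\sqrt h$, so $I(h)\ge\frac14\ln(\delta/\sqrt h)$. Therefore $h(t)\ge e^{-C(1+t)}$. By A4, the distance from $S(t)$ to $\pa\Omega$ is at least $\min(h(t),d_\delta)$, so it cannot tend to zero in finite time. \qed

\begin{thebibliography}{99}

\bibitem{GH12} D.~G\'erard-Varet and M.~Hillairet. Computation of the drag force on a sphere close to a wall: the roughness issue. \emph{ESAIM Math. Model. Numer. Anal.}, 46(5):1201--1224, 2012.

\bibitem{GH14} D.~G\'erard-Varet and M.~Hillairet. Existence of weak solutions up to collision for viscous fluid-solid systems with slip. \emph{Comm. Pure Appl. Math.}, 67(12):2022--2075, 2014.

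\bibitem{GHW} D.~G\'erard-Varet, M.~Hillairet and C.~Wang. The influence of boundary conditions on the contact problem in a 3D Navier-Stokes flow. \emph{J. Math. Pures Appl.}, 103(1):1--38, 2015. arXiv:1302.7098.

\bibitem{Gr} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem{H07} M.~Hillairet. Lack of collision between solid bodies in a 2D incompressible viscous flow. \emph{Comm. Partial Differential Equations}, 32(7-9):1345--1371, 2007.

\bibitem{HT09} M.~Hillairet and T.~Takahashi. Collisions in three-dimensional fluid structure interaction problems. \emph{SIAM J. Math. Anal.}, 40(6):2451--2477, 2009.

\bibitem{HT21} M.~Hillairet and T.~Takahashi. Existence of contacts for the motion of a rigid body into a viscous incompressible fluid with the Tresca boundary conditions. \emph{Tunisian J. Math.}, 3, 2021. arXiv:1912.01882.

\bibitem{Hocking} L.~M.~Hocking. The effect of slip on the motion of a sphere close to a wall and of two adjacent spheres. \emph{J. Engrg. Math.}, 7:207--221, 1973.

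\bibitem{O} F.~Oschmann. To collide, or not to collide, that is the question -- a survey. arXiv:2408.00010, 2024.

\bibitem{S} V.~N.~Starovoitov. Behavior of a rigid body in an incompressible viscous fluid near a boundary. In \emph{Free Boundary Problems (Trento, 2002)}, pages 313--327. Birkh\"auser, Basel, 2004.

\bibitem{TW} K.~Tawri and N.~Ward. Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition. arXiv:2604.06362, 2026.

\end{thebibliography}
\end{document}
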